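\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathscr R}
\newcommand{\LL}{\mathscr L}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Groups with bounded right Engel sinks are finite-by-Engel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a group is a right Engel sink of an element $g$ if, for each $x$, it contains almost all terms of the sequence $[g,x],[[g,x],x],\dots$. Let $G$ be an arbitrary group in which every element has a right Engel sink with at most $m$ elements. We show that $G$ has a finite normal subgroup, of order bounded in terms of $m$, with Engel quotient. No finiteness, residual or topological condition is imposed on $G$. The proof rests on two results about groups whose right Engel sinks are merely finite: in such a group every left Engel sink generates a finite subgroup, and the group is Chernikov as soon as one element has a Chernikov centralizer.
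\end{abstract}

\maketitle

\section{Introduction}

Write $[g,x]=g^{-1}g^x$, and let $[g,{}_nx]$ be the result of commuting $g$ with $x$ successively $n$ times. A set is a \emph{right Engel sink} of $g\in G$ if for each $x\in G$ it contains $[g,{}_nx]$ for all large $n$. It is a \emph{left Engel sink} of $x$ if the same holds for each $g\in G$. Thus $G$ is an Engel group precisely when $\{1\}$ is a right Engel sink of every element.

In this paper we determine all groups in which the right Engel sinks have bounded size: they are the extensions of finite groups by Engel groups. We first treat groups containing an element with a small centralizer (Theorem~\ref{t-chernikov}). This is used to show that left sinks generate finite subgroups (Theorem~\ref{t-generate}), and the main result, Theorem~\ref{t-main}, is derived last.

Engel groups need not be locally nilpotent \cite{gol}, but profinite and compact ones are, by the theorems of Wilson and Zelmanov \cite{wi-ze} and of Medvedev \cite{med}. Khukhro and Shumyatsky showed that a compact group in which all left sinks \cite{ks-left}, or all right sinks \cite{ks-right}, are finite is finite-by-(locally nilpotent). They also obtained quantitative versions for finite groups. In \cite{ks-comm} they proved that a compact group is virtually locally nilpotent if its commutators of a fixed weight have finite right sinks. Shumyatsky proved related results for linear \cite{shu-lin} and orderable \cite{shu-ord} groups. All these theorems concern classes in which Engel groups are well understood, and the proofs use the finite quotients, representations or orderings available there. It is natural to ask whether small sinks by themselves force a group to be close to an Engel group. For right sinks they do. (A quantity is \emph{$m$-bounded} if it has an upper bound depending on $m$ alone.)

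\begin{theorem}\label{t-main}
Let $G$ be any group in which every element has a right Engel sink of cardinality at most $m$. Then $G$ has a normal subgroup $N$ of finite $m$-bounded order such that $G/N$ is an Engel group.
\end{theorem}

Conversely, such a subgroup $N$ is a right Engel sink of every element. So Theorem~\ref{t-main} is an Engel counterpart of B.~H.~Neumann's theorem \cite{neu} that the groups with boundedly finite conjugacy classes are the finite-by-abelian groups. It also shows that $G$ has a normal Engel subgroup of $m$-bounded index, namely $C_G(N)$.

The direct product of infinitely many copies of $S_3$ shows that the uniform bound cannot be omitted. The next two theorems do not need it.

\begin{theorem}\label{t-generate}
Let $G$ be a group in which every element has a finite right Engel sink. Then every element of $G$ has a left Engel sink that is a finite subgroup. In particular, if $G$ is torsion-free, then $G$ is an Engel group.
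\end{theorem}

Recall that a \emph{Chernikov group} is a finite extension of a direct product of finitely many quasicyclic groups. Finite groups are Chernikov.

\begin{theorem}\label{t-chernikov}
Let $G$ be a group in which every element has a finite right Engel sink. If the centralizer of some element of $G$ is Chernikov, then $G$ is Chernikov.
\end{theorem}

This may be compared with Shunkov's theorem \cite{shun} on periodic groups having an involution with finite centralizer, although here the order of the element is arbitrary. The locally dihedral $2$-group shows that $G$ may be infinite when the centralizer is finite.

The main difficulty is that a finite sink could conceivably generate an infinite group resembling a Tarski monster, about which finite quotients say nothing. To exclude this we apply local analysis, in the sense of finite group theory, to an infinite minimal counterexample. The $ZJ$-theorem and the signalizer functor theorem produce an element that fixes exactly one coset of a finite subgroup, and this is incompatible with the finiteness of right sinks.

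Our arguments use the hypothesis for all elements of the group. We do not know whether the results of \cite{ks-comm} on commutators extend to arbitrary groups, nor whether Theorem~\ref{t-main} holds for left sinks.

\section{Preliminaries}

\subsection*{\bf Engel sinks.}
Call $G$ an \emph{$\mathscr F$-group} if each of its elements has a finite right Engel sink. In this subsection $G$ is an $\mathscr F$-group. For $x\in G$ let $\theta_x$ be the map $g\mapsto[g,x]$. Then
\begin{equation}\label{e-theta}
g^x=g\,\theta_x(g),\qquad\text{and}\qquad \theta_x(g)=\theta_x(h)\iff h\in C_G(x)g .
\end{equation}

An element is \emph{$x$-recurrent} if it lies on a cycle of $\theta_x$, and \emph{recurrent} if it is $x$-recurrent for some $x\in G$. The orbit $g,\theta_x(g),\theta_x^2(g),\dots$ is finite, so it ends in a cycle, the \emph{limit cycle of $g$ under $x$}. We call this cycle trivial if it is $\{1\}$. The smallest right sink $\R(g)$ is the union of all limit cycles of $g$; it contains $1$. The smallest left sink $\LL(x)$ is the set of $x$-recurrent elements. We put
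$$K(x)=\langle\LL(x)\rangle,\qquad\text{so that}\quad K(x)=[K(x),x].$$

The sets $\R(g)$ and $\LL(g)$ are invariant under $C_G(g)$, and they map onto the corresponding sets in every quotient of $G$. Bounds for the sizes of sinks pass to subgroups and quotients. These facts will be used without comment.

The first lemma is a quantitative form of Heineken's observation \cite{hei} that the inverse of a right Engel element is left Engel. For finite groups a bound of this kind, with an unspecified function, is given in \cite{ks-element}.

\begin{lemma}\label{l-hei}
We have $|\LL(x)|\leq|\R(x^{-1})|$ for all $x\in G$. In particular, $\LL(x)$ is finite.
\end{lemma}

\begin{proof}
Let $v\in\LL(x)$ and $u=[v,x]$. Then $(x^{-1})^{vx}=x^{-1}u$ and $\theta_x(x^{-1}u)=\theta_x(u)$. Hence $u\in\R(x^{-1})^{vx}$, that is, $vxv^{-1}x^{-1}\in\R(x^{-1})$. If $w\in\LL(x)$ yields the same element, then $w=vc$ with $c\in C_G(x)$. Now $w$ and $c^{-1}w=v^c$ both lie in $\LL(x)$ and have the same image under $\theta_x$. As $\theta_x$ permutes $\LL(x)$, we get $c=1$.
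\end{proof}

\begin{lemma}\label{l-basic}
Let $x\in G$.
\begin{itemize}
\item[\rm (a)] The $\theta_x$-orbits of finitely many elements generate a finitely generated subgroup normalized by $x$.
\item[\rm (b)] If $x$ normalizes an abelian subgroup $A$, then $\LL(x)\cap A$ is a finite subgroup. It equals $A$ if $C_A(x)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $H$ be this subgroup, and $V$ the subgroup generated by the limit cycles involved. By \eqref{e-theta}, $H^x\leq H$ and $V^x\leq V$. A positive power of $x$ centralizes $\LL(x)$, so $V^x=V$. Going backwards along the orbits by means of $g=g^x\theta_x(g)^{-1}$, we obtain $H\leq H^x$.

(b) The map $\theta_x$ is an endomorphism of $A$ with kernel $C_A(x)$ and with finite orbits.
\end{proof}

We say that a subgroup $M$ \emph{traps} $x$ if $x\in M$ and, for $y\in G$, the inclusion $x^y\in M$ implies $y\in M$. The following argument was used for TI-subgroups of finite simple groups in \cite{ks-element}.

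\begin{lemma}\label{l-trap}
Suppose that $M$ traps $x$. If $g\notin M$, then the limit cycle of $g$ under $x$ lies outside $M$. Consequently, if $\LL(x)\subseteq M$, then $M=G$.
\end{lemma}

\begin{proof}
If $[g,x]=(x^{-1})^gx\in M$, then $x^g\in M$, and so $g\in M$.
\end{proof}

\subsection*{\bf Finite groups.}
By Baer's theorem \cite[12.3.7]{rob}, the left Engel elements of a finite group $H$ form its Fitting subgroup $F(H)$. In the next two lemmas $x$ is an element of an $\mathscr F$-group.

\begin{lemma}\label{l-gt}
Let $H$ be a finite subgroup normalized by $x$. Then $\langle\LL(x)\cap H\rangle$ is the last term of the series $H\geq[H,x]\geq[[H,x],x]\geq\cdots$. In particular, it is subnormal in $H$ and depends only on the group of automorphisms of $H$ generated by $x$.
\end{lemma}

\begin{proof}
Every term contains $\LL(x)\cap H$. The last term $H_0$ satisfies $H_0=[H_0,x]$, so it is generated by $\LL(x)\cap H_0$ by a theorem of Guralnick and Tracey \cite[Theorem~1.4]{gt}.
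\end{proof}

\begin{lemma}\label{l-coprime}
Let $x$ normalize a finite $q$-subgroup $P$, and let $\langle\beta\rangle$ be the Hall $q'$-subgroup of the group of automorphisms of $P$ generated by $x$. The limit cycle of $g\in P$ under $x$ is trivial if and only if $g\in C_P(\beta)$.
\end{lemma}

\begin{proof}
Since $x$ induces a $q$-automorphism of $C=C_P(\beta)$, the limit cycles in $C$ are trivial. Conversely, suppose that $[g,x]\in C$. Then the coset $gC$ is fixed by $x$, so $g^\beta=gc$ with $c\in C$. It follows that $c^{|\beta|}=1$, whence $c=1$ and $g\in C$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.1]{ks-right}}]\label{t-ks}
If all elements of a finite group $H$ have right Engel sinks of cardinality at most $m$, then the nilpotent residual $\gamma_\infty(H)$ has $m$-bounded order.
\end{theorem}

\subsection*{\bf Local analysis.}
Here $p$ is an odd prime. For a finite $p$-group $S$, let $ZJ(S)$ be the centre of the subgroup generated by the abelian subgroups of maximal order; it contains $Z(S)$. Groups of odd order are soluble \cite{ft}, so the following holds by \cite[\S\,8.2]{kur-st} and Glauberman's theorem \cite[Theorem~8.2.11]{gor}.

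\begin{lemma}\label{l-odd}
Let $H$ be a finite group of odd order.
\begin{itemize}
\item[\rm (a)] $O_{p'}(C_H(v))\leq O_{p'}(H)$ for every $p$-element $v\in H$.
\item[\rm (b)] $H=N_H(ZJ(S))\,O_{p'}(H)$ for every Sylow $p$-subgroup $S$ of $H$.
\end{itemize}
\end{lemma}

We refer to \cite{ako} for fusion systems. The next result is a special case of the theorem of Kessar and Linckelmann on $Qd(p)$-free systems.

\begin{theorem}[{\cite[Theorem~A]{kl}}]\label{t-zj}
Let $\mathcal F$ be a saturated fusion system on a finite $p$-group $S$ such that $\operatorname{Aut}_{\mathcal F}(D)$ has odd order for all $D\leq S$. Then $\mathcal F=N_{\mathcal F}(ZJ(S))$. In particular, every $\mathcal F$-conjugate of an element of $ZJ(S)$ lies in $ZJ(S)$.
\end{theorem}

We also need the soluble signalizer functor theorem of Goldschmidt and Glauberman, in the form in which the ambient group is not assumed to be finite; see \cite{fl1,fl2}.

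\begin{theorem}\label{t-sig}
Let $V$ be a finite elementary abelian $p$-subgroup of rank at least $3$ of a group $G$. For $1\ne v\in V$, let $Q_v$ be a finite soluble $V$-invariant $p'$-subgroup of $C_G(v)$. If $Q_v\cap C_G(w)\leq Q_w$ for all non-trivial $v,w\in V$, then the subgroups $Q_v$ generate a finite group.
\end{theorem}

\subsection*{\bf Infinite groups.}
We use Neumann's lemma \cite{neu} in two forms. A coset of a subgroup of finite index is not covered by finitely many cosets of subgroups of infinite index. If all orbits of a group action are infinite, then any finite set of points can be moved off any other finite set.

Chernikov groups are locally finite and satisfy the minimal condition. Their class is closed under subgroups, quotients and extensions. We write $M^0$ for the largest divisible subgroup of a Chernikov group $M$; it is abelian and of finite index. The elements of a given order in $M$ form finitely many conjugacy classes, because $H^1(C,M^0)$ is finite for every finite cyclic group $C$ acting on $M^0$. A locally finite $q$-group having an element with Chernikov centralizer is Chernikov \cite[Corollary~3.2]{kw}.

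\section{Chernikov centralizers}

In this section we prove Theorem~\ref{t-chernikov}. All groups considered are $\mathscr F$-groups. Note that an element with Chernikov centralizer has finite order.

\begin{lemma}\label{l-quot}
Let $x\in G$ have finite order, and let $R$ be a normal Chernikov subgroup. Then the image of $C_G(x)$ has finite index in $C_{G/R}(xR)$.
\end{lemma}

\begin{proof}
The preimage of $C_{G/R}(xR)$ permutes the finitely many $R$-classes of elements of order $|x|$ in $xR$. The stabilizer of the class of $x$ is $C_G(x)R$.
\end{proof}

The next lemma provides minimal counterexamples.

\begin{lemma}\label{l-min}
Suppose that $C_G(x)$ is Chernikov but $G$ is not, and let $x\in A\leq G$. Then there are a subgroup $H\geq A$ and a normal Chernikov subgroup $R$ of $H$ with the following properties: $H/R$ is not Chernikov, it has no non-trivial normal Chernikov subgroups, and all its proper subgroups containing $AR/R$ are Chernikov.
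\end{lemma}

\begin{proof}
Consider a chain of non-Chernikov subgroups containing $A$, and suppose that its intersection $M$ is Chernikov. Let $x_1,\dots,x_s$ represent the $M$-classes in $x^G\cap M$. Since $C_G(x)$ satisfies the minimal condition and $\LL(x)$ is finite, there is a member $U$ of the chain such that $C_U(x)\leq M$, $\LL(x)\cap U\subseteq M$, and every $x_j$ conjugate to $x$ in $U$ is conjugate to $x$ in all members of the chain.

Let $y\in U$ and $x^y\in M$, say $x^{ya}=x_j$ with $a\in M$. Each member $U_1\leq U$ contains an element $y_1$ with $x^{y_1}=x_j$, and then $ya\in C_U(x)y_1\subseteq U_1$. Hence $y\in M$. Thus $M$ traps $x$ in $U$, and $U=M$ by Lemma~\ref{l-trap}, a contradiction. By Zorn's lemma there is therefore a minimal non-Chernikov subgroup $H\geq A$.

Let $R$ be the product of all normal Chernikov subgroups of $H$; it is locally finite. It remains to show that $R$ is Chernikov. The finite set $\LL(x)\cap R$ lies in a normal Chernikov subgroup of $H$, which we may factor out by Lemma~\ref{l-quot}. Then $x$ is left Engel in $R\langle x\rangle$. By Baer's theorem, the normal closure $J$ of $x$ in $R\langle x\rangle$ is locally nilpotent. In each Sylow $q$-subgroup of $J$, the $q$-part of $x$ has Chernikov centralizer, so this Sylow subgroup is Chernikov. Those with $q\nmid|x|$ lie in $C_H(x)$. Hence $J$ is Chernikov. The image of $x$ in $R\langle x\rangle/J$ is trivial, so this quotient is Chernikov by Lemma~\ref{l-quot}.
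\end{proof}

\begin{lemma}\label{l-torus}
If $C_G(t)$ is Chernikov and $t\in C_G(t)^0$, then $G$ is Chernikov.
\end{lemma}

\begin{proof}
Suppose not, and put $T=C_G(t)^0$. By Lemma~\ref{l-min} with $A=T$ and by Lemma~\ref{l-quot}, we may assume that $G$ has no non-trivial normal Chernikov subgroups and that all proper subgroups containing $T$ are Chernikov. Clearly $t\ne1$. For any proper subgroup $M\geq T$, the abelian group $M^0$ contains $T$ and centralizes $t$, so $M^0=T$. This applies to $M=N_G(T)$, and to $C_G(s)$ for $1\neq s\in T$.

Let $n=|N_G(T):T|$, and choose $s\in T$ with $s^n\ne1$. If $s^y\in N_G(T)$, then $(s^n)^y\in T$, so $T=C_G((s^n)^y)^0=T^y$. Thus $N_G(T)$ traps $s$. The divisible group $T$ permutes the finite set $\LL(s)$ and hence centralizes it. By Lemma~\ref{l-trap} we get $G=N_G(T)$, a contradiction.
\end{proof}

Call a non-trivial element $x\in G$ of finite order \emph{critical} if $G$ has no non-trivial normal Chernikov subgroups and every proper subgroup containing $x$ is finite. In this case $G$ is not Chernikov, and every non-trivial element commuting with $x$ has finite centralizer.

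\begin{lemma}\label{l-crit}
{\rm (a)} Suppose that $G$ has no non-trivial normal Chernikov subgroups, that $x\ne1$ has finite order, and that all proper subgroups containing $x$ are Chernikov. Then $x$ is critical.

{\rm (b)} If $C_G(x)$ is Chernikov but $G$ is not, then the image of $x$ is critical in some section $H/R$, where $x\in H$ and $R$ is Chernikov.
\end{lemma}

\begin{proof}
(a) Suppose that $M$ is an infinite proper subgroup containing $x$. By Lemma~\ref{l-basic}(b), $x$ centralizes some $1\ne t\in M^0$. Then $C_G(t)$ is a proper subgroup containing $x$, so it is Chernikov, and $t\in M^0\leq C_G(t)^0$. This contradicts Lemma~\ref{l-torus}.

(b) This follows from (a) and Lemmas~\ref{l-quot} and~\ref{l-min}.
\end{proof}

Let $x\in G$ be critical of prime order $p$. A finite $p$-subgroup containing $x$ lies in one of the finitely many finite groups $C_G(z)$, where $1\ne z\in C_G(x)$. So the orders of these $p$-subgroups have a maximum, which we denote by $s(G,x)$.

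\begin{lemma}\label{l-inv}
If some involution of $G$ has finite centralizer, then $G$ is Chernikov.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-crit}(b) it suffices to show that an involution $x$ cannot be critical. Suppose it is, and let $s(G,x)=2^a$. For any $y\in G$ the element $\rho=[y,x]$ is inverted by $x$, so $\theta_x^n(\rho)=\rho^{(-2)^n}$. Hence $\rho$ has finite order. Its $2$-part generates with $x$ a finite $2$-group, so $\theta_x^a(\rho)$ has odd order and is therefore $x$-recurrent. Thus $\theta_x^{a+1}(G)\subseteq\LL(x)$. The fibres of $\theta_x$ are finite by \eqref{e-theta}, so $G$ is finite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-chernikov}]
Suppose that the theorem is false. By Lemma~\ref{l-crit}(b), some group has a critical element. Applying the same lemma to a power of this element, we obtain a critical element of prime order $p$, which is odd by Lemma~\ref{l-inv}. Choose $G$ and a critical element $x\in G$ of order $p$ with $s(G,x)$ as small as possible. Let $S$ be a $p$-subgroup of order $s(G,x)$ containing $x$, and let $z\in Z(S)$ have order $p$.

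\begin{lemma}\label{l-sylow}
Let $P$ be a finite $p$-subgroup of $G$ such that $P\cap S$ contains an element with finite centralizer. Then $P$ is conjugate to a subgroup of $S$.
\end{lemma}

\begin{proof}
We use downward induction on the order of $D=P\cap S$. We may assume that $D\ne P$; then $D\ne S$ by the maximality of $S$. The group $N=N_G(D)$ is finite. Let $P_1$ be a Sylow $p$-subgroup of $N$ containing $N_S(D)$. By induction, $P_1^g\leq S$ for some $g\in G$. Choose $n\in N$ with $N_P(D)^n\leq P_1$. Then $P^{ng}\cap S\geq N_P(D)^{ng}>D^{ng}$, and induction applies to $P^{ng}$.
\end{proof}

\begin{lemma}\label{l-local}
Every non-trivial element of $S$ is critical. For $1\ne D\leq S$, the group $N_G(D)$ is finite of odd order.
\end{lemma}

\begin{proof}
Let $w\in S$ have order $p$ and finite centralizer. Suppose that $w$ lies in a proper non-Chernikov subgroup $U$. Then $U$ contains no conjugate of $x$. By Lemma~\ref{l-sylow}, the finite $p$-subgroups of $U$ containing $w$ have order less than $|S|$. By Lemma~\ref{l-crit}(b), $wR$ is critical in a section $H/R$ of $U$. Since $R$ is locally finite, every finite $p$-subgroup of $H/R$ containing $wR$ is the image of a finite $p$-subgroup containing $w$. So $s(H/R,wR)<|S|$, contrary to our choice. Hence $w$ is critical by Lemma~\ref{l-crit}(a).

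This applies first to $z$, which commutes with $x$, and then to all elements of order $p$ in $S$, which commute with $z$. The first assertion and the finiteness of $N_G(D)$ follow.

Suppose that $t\in N_G(D)$ is an involution. If $C_D(t)\ne1$, then $C_G(t)$ is finite. Otherwise $t$ inverts some $1\ne w\in D$. Then $w\in\LL(t)$, so a subgroup of finite index in $C_G(t)$ centralizes $w$, and again $C_G(t)$ is finite. Both cases contradict Lemma~\ref{l-inv}.
\end{proof}

Put $V=\langle z^G\cap S\rangle$ and $Q=O_{p'}(C_G(z))$.

\begin{lemma}\label{l-fusion}
The subgroup $V$ is elementary abelian, and $C_G(z)=N_{C_G(z)}(V)\,Q$. Every finite subgroup containing $Q$ and $N_G(V)$ traps $z$.
\end{lemma}

\begin{proof}
Consider the fusion system on $S$ defined by conjugation in $G$. By Lemmas~\ref{l-sylow} and~\ref{l-local}, every non-trivial subgroup of $S$ is conjugate to some $D\leq S$ for which $N_S(D)$ is a Sylow subgroup of the finite group $N_G(D)$. Sylow's theorems inside $N_G(D)$ show that such a $D$ is fully automized and receptive, exactly as for finite groups \cite[Theorem~I.2.3]{ako}. So the system is saturated, and all its automorphism groups have odd order. Theorem~\ref{t-zj} gives $z^G\cap S\subseteq ZJ(S)$. Hence $V$ is elementary abelian and is normalized by $N_G(ZJ(S))$. The factorization of $C_G(z)$ now follows from Lemma~\ref{l-odd}(b).

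Suppose that $z^y\in S$. Then $V$ and $V^y$ lie in the finite group $C_G(z^y)$. So $\langle V,V^{yc}\rangle$ is a $p$-group for some $c\in C_G(z^y)$. This group is generated by conjugates of $z$ and is conjugate to a subgroup of $S$, so its order is at most $|V|$. Hence $yc\in N_G(V)$, and therefore $y\in C_G(z)N_G(V)$.

Finally, let $M$ be a finite subgroup containing $Q$ and $N_G(V)$. Then $C_G(z)\leq M$, and $S$ is a Sylow subgroup of $M$. If $z^y\in M$, then $z^{ya}\in S$ for some $a\in M$, and $ya\in C_G(z)N_G(V)\subseteq M$.
\end{proof}

\begin{lemma}\label{l-exists}
There are a finite subgroup $M$ and an element $x_0$ such that $M$ traps $x_0$ and $z\in\langle x_0\rangle$.
\end{lemma}

\begin{proof}
If $V$ centralizes $Q$, which is the case when $|V|=p$, then $N_G(V)$ traps $z$ by Lemma~\ref{l-fusion}.

Let $|V|\geq p^3$, and put $Q_v=O_{p'}(C_G(v))$ for $1\ne v\in V$. Lemma~\ref{l-odd}(a), applied in $C_G(w)$, shows that $Q_v\cap C_G(w)\leq Q_w$. By Theorem~\ref{t-sig}, the $Q_v$ generate a finite subgroup $\Theta$. It is normalized by $N_G(V)$, and $\Theta N_G(V)$ traps $z$ by Lemma~\ref{l-fusion}.

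There remains the case where $|V|=p^2$ and $C_Q(V)\ne Q$. Choose $r\in Q$ lying in no $Q$-conjugate of $C_Q(V)$, and put $x_0=zr$ and $M=N_G(\langle z\rangle)$. Suppose that $x_0^y\in M$, so that $z^y,r^y\in M$. The $p$-element $z^y$ centralizes $z$. So does $r^y$, because
$$r^y\in O_{p'}(C_G(z^y))\cap M\leq O_{p'}(C_M(z^y))\leq O_{p'}(M).$$
Thus $z_1=z^{y^{-1}}$ centralizes both $z$ and $r$. By Sylow's theorem in $C_G(z)$ and Lemma~\ref{l-fusion}, $z_1\in V^b$ for some $b\in Q$. If $z_1\notin\langle z\rangle$, then $V^b=\langle z,z_1\rangle$ centralizes $r$, contrary to the choice of $r$. Hence $z_1\in\langle z\rangle$ and $y\in M$.
\end{proof}

We now reach a contradiction. Since $M$ and $C_G(z)$ are finite, $z\in M^h$ for only finitely many $h\in G$. By Lemma~\ref{l-trap}, the limit cycle of $z$ is non-trivial under infinitely many conjugates of $x_0$. All these cycles lie in the finite set $\R(z)$. So infinitely many conjugates give the same cycle, with the same cyclic ordering. Let $x_1$ be one of them, and let $W\ne1$ be the subgroup generated by this cycle.

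By \eqref{e-theta} and Lemma~\ref{l-basic}(a), all these conjugates induce the same automorphism of $W$. Hence $C_G(W)$ is infinite. The infinite subgroup $C_G(W)\langle x_1\rangle$ contains a conjugate of the critical element $z$, so it equals $G$. Therefore $W$ is normal and $W/Z(W)$ is cyclic. Thus $W$ is abelian, and it is finite by Lemma~\ref{l-basic}(b). But $G$ has no non-trivial finite normal subgroups.
\end{proof}

\section{Subgroups generated by sinks}

In this section $G$ is an $\mathscr F$-group. For a subgroup $C\leq G$ let
$$\Delta(C)=\{g\in G\mid |C:C_C(g)|<\infty\}.$$
This is a subgroup, and it does not change when $C$ is replaced by a commensurable subgroup. Since $C_G(g)$ permutes the finite sets $\LL(g)$ and $\R(g)$, we have
\begin{equation}\label{e-closed}
\LL(g)\cup\R(g)\subseteq\Delta(C)\qquad\text{for all }g\in\Delta(C).
\end{equation}

\begin{proposition}\label{p-delta}
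Let $V$ be the subgroup generated by some cycles of $\theta_x$. Then every finitely generated subgroup of $\Delta(C_G(V))$ is centre-by-finite.
\end{proposition}

\begin{proof}
The subgroup $\Delta=\Delta(C_G(V))$ contains $V$ and is normalized by $x$. By Lemma~\ref{l-basic}(a) it is enough to consider a finitely generated subgroup $H$ normalized by $x$ with $V\leq H\leq\Delta$. Let $A$ be the group of automorphisms of $H$ induced by $H\langle x\rangle$. It is a finitely generated $\mathscr F$-group.

The centralizer $C_A(x)$ permutes the finite set $\LL(x)\cap H$. So it has a subgroup of finite index induced by elements of $C_G(V)$. In turn, a subgroup of finite index in $C_G(V)$ centralizes $H$. Therefore $C_A(x)$ is finite. By Theorem~\ref{t-chernikov} the group $A$ is Chernikov, and hence finite. So $H/Z(H)$ is finite.
\end{proof}

By Schur's theorem \cite[10.1.4]{rob}, the finitely generated subgroups in Proposition~\ref{p-delta} have finite derived subgroups. In particular, the elements of finite order in $\Delta(C_G(V))$ form a locally finite subgroup.

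\begin{proof}[Proof of Theorem~\ref{t-generate}]
Let $K=K(x)$. Proposition~\ref{p-delta} with $V=K$ shows that $K'$ is finite. The abelian group $K/K'$ is generated by $x$-recurrent elements, so it is finite by Lemma~\ref{l-basic}(b). Thus $K(x)$ is finite. If $G$ is torsion-free, then $K(x)=1$ for every $x$.
\end{proof}

It follows that recurrent elements have finite order. Moreover,
\begin{equation}\label{e-power}
K(x^n)\leq K(x)\qquad\text{for every integer }n.
\end{equation}
Indeed, the finite group $K=K(x^n)$ is normalized by $x$ and $K=[K,x^n]\leq[K,x]$, so Lemma~\ref{l-gt} applies.

Write $u\preccurlyeq v$ if $v\in\Delta(C_G(u))$. This is a preorder on $G$, invariant under conjugation. Write $u\sim v$ if $u\preccurlyeq v$ and $v\preccurlyeq u$, that is, if $C_G(u)$ and $C_G(v)$ are commensurable.

\begin{lemma}\label{l-unimod}
Let $u$ be a recurrent element.
\begin{itemize}
\item[\rm (a)] Every finitely generated subgroup of $\Delta(C_G(u))$ is centre-by-finite.
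\item[\rm (b)] If $u\preccurlyeq u^y$, then $u\sim u^y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $V$ be generated by a cycle through $u$. This cycle lies in $\R(u)$, so $C_G(V)$ has finite index in $C_G(u)$, and Proposition~\ref{p-delta} applies.

(b) We have $u\preccurlyeq u^y\preccurlyeq u^{y^2}\preccurlyeq\cdots$. By (a), these elements generate a locally finite group, which contains the $\theta_y$-orbit of $u$. By Lemma~\ref{l-basic}(a), $u$ lies in a finite subgroup normalized by $y$. Hence $u^{y^n}=u$ for some $n\geq1$, and $u^y\preccurlyeq u$.
\end{proof}

\section{Bounded sinks}

In this section we prove Theorem~\ref{t-main}. Throughout, $|\R(g)|\leq m$ for all $g\in G$. For a section $H$ of $G$, let $\Sigma(H)$ be the subgroup generated by the elements that are recurrent in $H$. Then $H/\Sigma(H)$ is an Engel group, so our task is to bound $|\Sigma(G)|$. The next lemma shows that it is enough to prove that $\Sigma(G)$ is finite.

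\begin{lemma}\label{l-bound}
A finite normal subgroup $N$ of $G$ generated by recurrent elements has $m$-bounded order.
\end{lemma}

\begin{proof}
The semidirect product $N\rtimes G$ embeds in $G\times G$, so its right sinks have at most $m^2$ elements. The same holds for its finite quotient $N\rtimes(G/C_G(N))$. The nilpotent residual of this quotient contains $N$, and Theorem~\ref{t-ks} applies.
\end{proof}

The same construction shows that a finite normal subgroup of an Engel group lies in a finite term of the upper central series. Lemma~\ref{l-bound} has two further consequences.

First, if all finitely generated subgroups of $H\leq G$ are centre-by-finite, then $\Sigma(H)$ is finite. Indeed, it is the directed union of the finite groups $\Sigma(H_1)\leq H_1'$, for $H_1\leq H$ finitely generated, and these have bounded order.

Secondly, let $\Sigma_0(G)$ be generated by the recurrent elements that have finitely many conjugates. Then $\Sigma_0(G)$ is finite, by Dicman's lemma \cite[14.5.7]{rob} and Lemma~\ref{l-bound}. Since recurrent elements lift to recurrent elements, $\Sigma_0(G/\Sigma_0(G))=1$.

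\begin{lemma}\label{l-engel}
A normal Engel subgroup $M$ of $G$ normalizes $K(x)$ for every $x\in G$.
\end{lemma}

\begin{proof}
Put $K=K(x)$ and $M_1=N_M(K)$. The subgroup $K\cap M$ contains $[K,M_1]$ and is a finite normal subgroup of the Engel group $M_1$. Hence $K\cap M$ is nilpotent, and $M_1$ acts nilpotently on $K$.

We claim that $[K,xa]=K$ for all $a\in M_1$. Otherwise $[K,xa]$ lies in a maximal normal subgroup $J$ of $K$. If $K/J$ is non-abelian, then $[K,a]\leq K\cap M\leq J$, so $K=[K,x]\leq J$, which is absurd. If $|K/J|=q$ is prime, then $xa$ has eigenvalue $1$ on $K/K'K^q$. The group $M_1$ acts unipotently on this space and is normalized by $x$, so $x$ and $xa$ have the same eigenvalues. This again contradicts $K=[K,x]$.

Now let $y\in M$ and $[y,x]\in M_1$. Then $x^y\in xM_1$. By the claim and Lemma~\ref{l-gt}, $K\leq K(x^y)=K^y$, so $y\in M_1$. The $\theta_x$-orbit of any element of $M$ ends in $K\cap M\leq M_1$, and therefore $M=M_1$.
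\end{proof}

\begin{lemma}\label{l-ln}
If a normal locally nilpotent subgroup $M$ of $G$ contains a non-trivial recurrent element of $G$, then $\Sigma_0(G)\ne1$.
\end{lemma}

\begin{proof}
Let $1\ne u\in M\cap\LL(x)$. Since $\theta_x$ acts componentwise on the torsion subgroup of $M$, we may assume that $u$ is a $q$-element for a prime $q$. Suppose that $\Sigma_0(G)=1$. By Neumann's lemma there are $g_1,\dots,g_{2m}$ such that the sets $\LL(x^{g_i})\setminus\{1\}$ are pairwise disjoint. The elements $u^{g_i}$ generate a finite $q$-group $P$.

For each $i$, Lemma~\ref{l-basic}(a) places $P$ in a finite $q$-subgroup normalized by $x^{g_i}$. By Lemma~\ref{l-coprime}, the elements of $P$ with trivial limit cycle under $x^{g_i}$ form a subgroup. It does not contain $u^{g_i}$, so it has at most $|P|/2$ elements. Hence some $g\in P$ has non-trivial limit cycles under at least $m$ of the $x^{g_i}$. Then $|\R(g)|\geq m+1$, a contradiction.
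\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
We show by induction on $m$ that $\Sigma(G)$ is finite. This is clear for $m=1$. Let $m\geq2$. The induction hypothesis is used only in the following lemma.

\begin{lemma}\label{l-ind}
If $H\leq G$ and $\Sigma_0(H)\ne1$, then $\Sigma(H)$ is finite.
\end{lemma}

\begin{proof}
Put $Z=\Sigma_0(H)$ and $C=C_H(Z)$, and let bars denote images in $H/Z$. Choose $x\in H$ and a non-trivial $x$-recurrent element $u\in Z$. Let $c\in C$.

By \eqref{e-theta}, the elements of $\bar H$ under which $\bar c$ has a non-trivial limit cycle lie in finitely many cosets of centralizers of non-trivial elements of $\R(\bar c)$. These centralizers have infinite index, because $\Sigma_0(\bar H)=1$. By Neumann's lemma there is $y\in xC$ such that the limit cycle of $\bar c$ under $\bar y$ is trivial. Then the limit cycles of $c$ and $uc$ under $y$ lie in $Z$. They are not both trivial, since
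$$\theta_y^n(uc)=\theta_x^n(u)\,\theta_y^n(c)\qquad\text{for all }n.$$
So one of the right sinks of $c$ and $uc$ in $H$ has two elements in $Z$. Both sinks map onto $\R(\bar c)$, whence $|\R(\bar c)|\leq m-1$.

By induction $\Sigma(\bar C)$ is finite. It is normal in $\bar H$, so it lies in $\Sigma_0(\bar H)=1$. Thus $\bar C$ is a normal Engel subgroup of finite index in $\bar H$. By Lemma~\ref{l-engel}, every recurrent element of $\bar H$ has finitely many conjugates, and is therefore trivial. Hence $\Sigma(H)=Z$.
\end{proof}

We may assume that $K(x_0)\ne1$ for some $x_0\in G$. Our aim is to find a subgroup $N$ with $\Sigma(N)$ finite that traps an element $x$ and contains $\LL(x)$. Lemma~\ref{l-trap} will then give $G=N$.

Put
$$\Delta_0=\Delta\bigl(C_G(K(x_0))\bigr),\qquad Y=\Delta_0\cup\langle x_0\rangle,\qquad X=\bigcup_{h\in Y}\LL(h)\setminus\{1\}.$$
By \eqref{e-closed} and \eqref{e-power}, $X\subseteq\Sigma(\Delta_0)\cup K(x_0)\subseteq\Delta_0$. In view of Proposition~\ref{p-delta}, the set $X$ is finite and generates a finite subgroup $B$. Let $X^G$ be the set of all conjugates of elements of $X$.

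On the finite non-empty set $X$ consider the preorder ``$u\preccurlyeq v^g$ for some $g\in G$'', and choose a maximal element $u$. If $v\in X$ and $u\preccurlyeq v^g$, then $v^g\preccurlyeq u^y$ for some $y$, and so $u\sim v^g$ by Lemma~\ref{l-unimod}(b). Thus, writing $\Delta=\Delta(C_G(u))$, we have
\begin{equation}\label{e-max}
v\sim u\qquad\text{for all }v\in X^G\cap\Delta .
\end{equation}

Define $N=\{g\in G\mid u^g\sim u\}$. This subgroup normalizes $\Delta$, and it contains $\Delta$ by \eqref{e-max}. If $v\sim u$, then $g\in N$ if and only if $v^g\sim u$; in particular, $C_G(v)\leq N$. Neither $\Delta$ nor $N$ changes when $u$ is replaced by another element of $X\cap\Delta$.

\begin{lemma}\label{l-N}
{\rm (a)} If $h$ is conjugate to an element of $Y$ and $\LL(h)\cap\Delta\ne\{1\}$, then $h\in N$.

{\rm (b)} The subgroup $T=\Sigma(N)$ is finite and lies in $\Delta$.

{\rm (c)} Let $x\in Y$ and $\LL(x)\subseteq\Delta$. If $\LL(x^y)\cap T\ne\{1\}$, then $y\in N$.
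\end{lemma}

\begin{proof}
(a) Let $1\ne v\in\LL(h)\cap\Delta$. As $\theta_h(v)\in\R(v)$, we have $v^h=v\theta_h(v)\in\Delta$ by \eqref{e-closed}. So $v\sim u\sim v^h$ by \eqref{e-max}.

(b) By (a), $u$ is recurrent in $N$. By Lemma~\ref{l-unimod}(a), $\Sigma(\Delta)$ is a finite normal subgroup of $N$. If it is non-trivial, then $\Sigma_0(N)\ne1$. If it is trivial, then $\Delta$ is an Engel group whose finitely generated subgroups are centre-by-finite, so $\Delta$ is locally nilpotent. Then $\Sigma_0(N)\ne1$ by Lemma~\ref{l-ln}. In both cases $T$ is finite by Lemma~\ref{l-ind}. Being normalized by $C_G(u)$, it lies in $\Delta$.

(c) If $1\ne v\in\LL(x)$ and $v^y\in T$, then $v\sim u\sim v^y$ by (b) and \eqref{e-max}.
\end{proof}

\emph{Case 1: $X\cap\Delta\cap F(B)\ne\varnothing$.} We may assume that $u\in F(B)$. Choose $h\in Y$ with $u\in\LL(h)$. Then $K(h)\leq B$, so $u\in F(K(h))$. The primary components of $u$ are $h$-recurrent and lie in $\Delta$. So we may also assume that $u\in Q=O_q(K(h))$ for a prime $q$. Let $x=h^{q^a}$, where $a$ is so large that $x$ induces a $q'$-automorphism of $K(h)$. Then $x\in Y$, and $x$ does not centralize $u$, by Lemma~\ref{l-coprime}.

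For $k\in K(h)$, the element $x^k$ induces a $q'$-automorphism of $Q$. If it centralizes $u$, then $x^k\in N$. If it does not, then the limit cycle of $u$ under $x^k$ is non-trivial by Lemma~\ref{l-coprime}. This cycle lies in $\R(u)\subseteq\Delta$, so $x^k\in N$ by Lemma~\ref{l-N}(a). Thus $N$ contains $x$ and $[K(h),x]$. By \eqref{e-power} it contains $K(x)$, and therefore $K(x)\leq T$.

Choose a non-trivial $v\in\LL(x)\cap Q$, for instance on the limit cycle of $u$. By Lemma~\ref{l-gt}, $K(x)$ is subnormal in $T$. Hence $v\in O_q(K(x))\leq O_q(T)$. Also $v\sim u$, by \eqref{e-max}.

Suppose now that $x^y\in N$. Choose $x_1=x^{q^b}$ so that $x_1^y$ induces a $q'$-automorphism of $T$. The elements $x$ and $x_1$ generate the same group of automorphisms of $K(h)$. So $K(x_1)=K(x)$ by \eqref{e-power} and Lemma~\ref{l-gt}, and $x_1$ induces a non-trivial $q'$-automorphism of $O_q(K(x))$. We claim that $\LL(x_1^y)\cap T\ne\{1\}$.

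If $x_1^y$ does not centralize $v$, this follows from Lemma~\ref{l-coprime} applied to $O_q(T)$. If $x_1^y$ centralizes $v$, then $v$ normalizes $P=O_q(K(x_1^y))$. By Thompson's $A\times B$ lemma \cite[Theorem~5.3.4]{gor}, $x_1^y$ acts non-trivially on $C_P(v)$. So $C_P(v)$ contains a non-trivial $x_1^y$-recurrent element. This element lies in $T$, because $C_G(v)\leq N$ and $x_1^y\in N$.

The claim and Lemma~\ref{l-N}(c) give $y\in N$. Thus $N$ traps $x$ and contains $\LL(x)$.

\smallskip
\emph{Case 2: $X\cap\Delta\cap F(B)=\varnothing$.} Now $u\notin F(B)$, so $K=K(u)\ne1$ by Baer's theorem. We have $K\leq B\cap\Delta$ and $K\leq T$. By Lemma~\ref{l-gt}, $K$ is subnormal in both $B$ and $T$. Hence $F(K)\leq F(B)\cap\Delta$ contains no element of $X$. In particular, $K$ is not nilpotent.

Since $K\subseteq Y$, Lemma~\ref{l-coprime} shows that $K$ acts on each $O_q(K)$ as a $q$-group. So $F(K)$ lies in the hypercentre of $K$ and is centralized by $\gamma_\infty(K)$. As $K$ is not nilpotent, $\gamma_\infty(K)$ is not contained in $F(K)$. Thus $F(K)$ does not contain its centralizer in $K$, and so $K$ has a component $E$, that is, a subnormal quasisimple subgroup. It is also a component of $T$.

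Choose $x\in E\setminus Z(E)$ and, by Baer's theorem, a non-trivial $v\in\LL(x)\cap E$. Since $x\in B\cap\Delta$, we have $\LL(x)\setminus\{1\}\subseteq X\cap\Delta$. This set is permuted by $C_G(x)$, so $C_G(x)\leq N$ by \eqref{e-max}.

Suppose that $x^y\in N$. If $\LL(x^y)\cap T\ne\{1\}$, then $y\in N$ by Lemma~\ref{l-N}(c). Otherwise $x^y$ is left Engel in the finite group $T\langle x^y\rangle$. It then lies in the Fitting subgroup of this group and centralizes the component $E$. So $E\leq C_G(x)^y\leq N^y$. It follows that $v$ is recurrent in $N^y$, whence $v^{y^{-1}}\in T$. By \eqref{e-max} we get $v^{y^{-1}}\sim u\sim v$, and again $y\in N$. Thus $N$ traps $x$ and contains $\LL(x)$.

\smallskip
In both cases $G=N$ by Lemma~\ref{l-trap}, so $\Sigma(G)=T$ is finite. Its order is $m$-bounded by Lemma~\ref{l-bound}, and $G/\Sigma(G)$ is an Engel group.
\end{proof}

\end{document}
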